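\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mod}{\mbox{-}\mathsf{Mod}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
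\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$n$-coherent generators and $n$-coherent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bravo, Gillespie and P\'erez, a Grothendieck category generated by objects of type $\FP_\infty$ is $n$-coherent if and only if all finite direct sums of the generators are $n$-coherent. We determine how many summands have to be tested. Let $\mu_n$ be the least number of generators whose direct sum is not $n$-coherent. We show that the only restrictions on the sequence $(\mu_n)_{n\geq 0}$ are that $\mu_0,\mu_1\in\{1,\infty\}$ and that $\mu_n=\infty$ implies $\mu_{n+1}=\infty$. Every such sequence occurs for the category of modules over an integrally closed local domain.

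In particular, $n$-coherent objects need not be closed under direct sums, and $n$-coherence of a domain cannot be tested on its ideals, for any $n\geq 2$. Counterexamples were known for $n=2,3$, over rings with nilpotent elements. In the positive direction, we prove that ideals do suffice over Krull domains.
\end{abstract}

\maketitle

\section*{Introduction}

In what follows the letter $\G$ is reserved for a Grothendieck category. Our main example is the category $R\Mod$ of modules over a ring $R$. Rings are commutative unless we say otherwise.

Whether a ring is noetherian, or coherent, can be decided by looking at its ideals. Costa \cite{Costa} placed these two properties at the start of an infinite hierarchy: $R$ is \emph{$n$-coherent} if every module of type $\FP_n$ is of type $\FP_{n+1}$. Bravo and P\'erez \cite{BP} characterized such rings homologically, and Bravo, Gillespie and P\'erez \cite{BGP} carried the theory over to Grothendieck categories. The main theorem of \cite{BGP} (Theorem 4.7 there) is a list of conditions equivalent to $n$-coherence. Condition (d) on that list asks for a generating set of $n$-coherent objects, and asks in addition that finite direct sums of the generators be $n$-coherent. The second clause is automatic for $n\leq 1$. For $n\geq2$, it is left open in \cite{BGP} whether $n$-coherent objects are closed under direct sums or extensions.

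For the generator $R$ of $R\Mod$, dropping the second clause amounts to a question of Dobbs, Kabbaj and Mahdou \cite{DKM}. Call $R$ \emph{weakly $n$-coherent} if each ideal of type $\FP_{n-1}$ is of type $\FP_n$. Must such a ring be $n$-coherent? Some sufficient conditions are given in \cite{DKMS}. Recently C.~E.~Parra, R.~Parra and P\'erez \cite{PPP} answered the question negatively for $n=2$ and $n=3$, and stated that they expect examples for all larger $n$. Their rings are $\mathbb{F}_2$-algebras whose maximal ideal has cube zero. They also obtain a partial positive result for domains.

Our first goal is to settle, for all $n$ at once, how much of condition (d) is needed. Given a generating set of objects of type $\FP_\infty$, let $\mu_n$ be the least number of generators whose direct sum is not $n$-coherent. For $R\Mod$, this is the least number of generators of a module of type $\FP_n$ that is not of type $\FP_{n+1}$. It follows from \cite{BGP} that
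\begin{equation}\label{eq:adm}\tag{$*$}
\mu_0,\mu_1\in\{1,\infty\},\qquad\text{and}\qquad \mu_n=\infty\ \Longrightarrow\ \mu_{n+1}=\infty .
\end{equation}
Our main result, Theorem \ref{thm:main}, says that there is no further restriction: \emph{every sequence in $\{1,2,\dots,\infty\}$ satisfying \eqref{eq:adm} comes from an integrally closed local domain.} Thus, for $n\geq 2$, no bounded number of summands suffices in condition (d). The sequence $(1,1,2,2,2,\dots)$ gives a single domain that answers the question of \cite{DKM} negatively for every $n\geq 2$. Other sequences show that weak $n$-coherence does not imply weak $(n+1)$-coherence, and that it is not Morita invariant.

Our second goal is to find a natural setting in which the second clause of (d) can be removed. Theorem \ref{thm:krull} shows that \emph{a weakly $n$-coherent Krull domain is $n$-coherent}. This applies in particular to unique factorization domains. By the main theorem, ``Krull'' cannot be weakened to ``integrally closed''.

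Some of the tools are classical. Our rings are pullbacks of the $D+M$ kind, which were already used to study $n$-coherence in \cite{DKM,DKMS}, and we lift syzygies in the manner of Milnor patching \cite[\S2]{Milnor}. We bound numbers of generators by the argument of Hartshorne's connectedness theorem \cite{Hartshorne}, and by a splitting criterion in the spirit of \cite{EG} and \cite{KPR}. The result on Krull domains rests on Bourbaki sequences \cite{Bourbaki}.

The paper is arranged as follows. Section \ref{sec:prelim} collects definitions. In Section \ref{sec:transfer} we construct domains whose modules of type $\FP_n$ are governed by the vanishing of $\Tor$ against a prescribed family of modules. Section \ref{sec:tests} supplies suitable families over regular local rings. The main theorem and its consequences are in Section \ref{sec:main}, and Krull domains are treated in Section \ref{sec:krull}. The splitting criterion is proved in an appendix.

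\section{Preliminaries and notations}\label{sec:prelim}

Numbered references to \cite{BGP} follow the 2019 arXiv version.

\subsection*{Objects of type $\FP_n$}

For $n\geq1$, an object $F\in\G$ is \emph{of type $\FP_n$} if $\Ext^i_\G(F,-)$ preserves direct limits for $0\leq i<n$. Type $\FP_0$ means finitely generated, every object is of type $\FP_{-1}$, and type $\FP_\infty$ means type $\FP_n$ for all $n$. A module is of type $\FP_n$ if and only if it has an \emph{$n$-presentation}, that is, an exact sequence $F_n\to\cdots\to F_0\to F\to0$ with each $F_i$ finite free \cite[Corollary 2.14]{BGP}. We use two special cases of \cite[Proposition 2.8]{BGP}, for $n\geq 0$.
\begin{itemize}
\item[(F1)] A submodule $K\subseteq R^m$ is of type $\FP_{n-1}$ if and only if $R^m/K$ is of type $\FP_n$.
\item[(F2)] If $F\subseteq K$ is a finite free submodule, then $K$ is of type $\FP_n$ if and only if $K/F$ is.
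\end{itemize}

\subsection*{$n$-coherent objects}

An object is \emph{$n$-coherent} if it is of type $\FP_n$ and each of its subobjects of type $\FP_{n-1}$ is of type $\FP_n$. The category $\G$ is \emph{$n$-coherent} if it is generated by objects of type $\FP_n$ and all objects of type $\FP_n$ are $n$-coherent. We need the following part of \cite[Lemma 4.4 and Theorem 4.7]{BGP}.

\begin{theorem}[Bravo, Gillespie and P\'erez]\label{thm:BGP}
Let $\mathcal{S}$ be a generating set of $\G$ consisting of objects of type $\FP_\infty$, and let $n\geq0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\G$ is $n$-coherent.
\item[(b)] Every object of type $\FP_n$ is of type $\FP_\infty$.
\item[(c)] Every finite direct sum of members of $\mathcal{S}$ is $n$-coherent.
\end{itemize}
\end{theorem}

\begin{definition}
For $\mathcal{S}$ as above, let $\mu_n(\mathcal{S})$ be the least $m\geq1$ such that some direct sum of $m$ members of $\mathcal{S}$ (repetitions allowed) is not $n$-coherent. If there is no such $m$, put $\mu_n(\mathcal{S})=\infty$. For a ring $R$, commutative or not, write $\mu_n(R)$ for $\mu_n(\{R\})$, computed in left modules.
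\end{definition}

Subobjects of type $\FP_n$ of an $n$-coherent object are $n$-coherent. Hence $R^m$ is $n$-coherent exactly when $m<\mu_n(R)$. In particular, $R$ is weakly $n$-coherent when $\mu_n(R)>1$, and $n$-coherent when $\mu_n(R)=\infty$. By (F1), $\mu_n(R)$ is the least number of generators of a module of type $\FP_n$ that is not of type $\FP_{n+1}$.

\subsection*{Localized polynomial rings}

For any set $\bx$ of variables, the local ring $\Q[\bx]_{(\bx)}$ is the directed union of the regular local rings $\Q[\bx']_{(\bx')}$, with $\bx'\subseteq\bx$ finite. It is faithfully flat over each of them. So it is an integrally closed domain, every finitely presented module is extended from one of these subrings, and every such module has a finite resolution by finite free modules. In particular, the ring is coherent.

\subsection*{Some specific notations}

The residue field at a prime $\fp$ is $\kappa(\fp)$. The rank of a module over a domain is its dimension after tensoring with the fraction field. We write $\Omega^aM$ for an $a$-th syzygy of $M$ in a free resolution. For a set $\M$ of modules over a ring $A$, and an $A$-module $L$, put
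\[
\tau_\M(L)=\inf\{\,i\geq1 : \Tor_i^A(L,M)\neq0\text{ for some }M\in\M\,\}\in\{1,2,\dots,\infty\}.
\]

\section{Domains with prescribed modules of type $\FP_n$}\label{sec:transfer}

In this section $A=\Q[\bx]_{(\bx)}$ for some set $\bx$, and $\fm$ is the maximal ideal of $A$.

\begin{definition}
A set $\M$ of $A$-modules is a \textbf{test family} if $A\in\M$ and each $M\in\M$ is a torsion-free $A/\fp_M$-module, for some prime $\fp_M$ with $\kappa(\fp_M)\in\M$.
\end{definition}

\begin{theorem}[transfer]\label{thm:transfer}
Let $\M$ be a test family and $\tau=\tau_\M$. There exist an integrally closed local domain $R\supseteq A$ and an $A$-algebra homomorphism $\eps\colon R\to A$ with the following properties.
\begin{enumerate}
\item Let $n\geq2$, and let $K$ be a torsion-free $R$-module of type $\FP_{n-1}$. Then $\ol K=K\otimes_RA$ is finitely presented, $\rank\ol K=\rank K$, and $\tau(\ol K)\geq n$. If $\tau(\ol K)>n$, then $K$ is of type $\FP_n$.
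\item Let $n\geq1$, and let $L\subseteq A^m$ be a finitely generated submodule with $\tau(L)=n$. Then $\mu_n(R)\leq m$.
\end{enumerate}
\end{theorem}

The rest of the section is devoted to the proof.

\subsection*{The construction}

For $M\in\M$, let $V_M=M\otimes_A\kappa(\fp_M)\supseteq M$. Inside the symmetric algebra of $V_M$ over $\kappa(\fp_M)$, consider
\[
\fc(M)=M\oplus\bigoplus_{e\geq2}\Sym^e(V_M).
\]
This is a graded $A$-algebra without identity, living in positive degrees. Put $\fc=\bigoplus_{M\in\M}\fc(M)$, where different summands multiply to zero. As an $A$-module, $\fc$ is a direct sum of members of $\M$, and each member occurs. Therefore
\begin{equation}\label{eq:tau}
\tau(L)=\inf\{\,i\geq1:\Tor^A_i(L,\fc)\neq0\,\},
\end{equation}
and $A$ is a direct summand of $\fc$.

Choose a set $\by$ of variables with positive integer weights, and a graded surjection of $A$-algebras $A[\by]\to A\oplus\fc$. Take copies $\by^{(\lambda)}$ and $\fc^{(\lambda)}$ for $\lambda=1,2,\dots$. We obtain a surjection
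\[
A[\by^{(1)},\by^{(2)},\dots]\longrightarrow C:=A\oplus\bigoplus_{\lambda\geq1}\fc^{(\lambda)},
\]
where $\fc^{(\lambda)}\fc^{(\lambda')}=0$ for $\lambda\neq\lambda'$. Localizing at the ideal generated by $\fm$ and all the variables gives a surjection of local rings
\[
\pi\colon D\longrightarrow\ol D .
\]
The ring $D$ is again a localized polynomial ring over $\Q$, and it is flat over $A$. The map $C\to\ol D$ is injective, because elements of $C$ whose constant term is a unit are nonzerodivisors.

Let $\eps$ denote the augmentations $D\to A$ and $\ol D\to A$ that kill the new variables. \emph{We always regard $A$-modules, and $\fc$ in particular, as $D$-modules through $\eps$.} Put $\fa=\Ker\pi$ and
\[
R=\pi^{-1}(A)=A+\fa\subseteq D .
\]
The maps $\pi$ and $\eps$ agree on $R$. Using only the copies with $\lambda\leq l$, we get subrings $D_l\subseteq D$ and $R_l=R\cap D_l$. We have $R=\bigcup_lR_l$, and $D$ is flat over $D_l$.

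\begin{lemma}\label{lem:normal}
The ring $R$ is an integrally closed local domain.
\end{lemma}

\begin{proof}
If $h\in R$ and $\eps(h)\notin\fm$, then $h$ is a unit of $D$ and $\pi(h^{-1})\in A$. So $R$ is a local domain with maximal ideal $\eps^{-1}(\fm)\cap R$.

Let $h$ be an element of the fraction field of $R$ that is integral over $R$. Then $h\in D$, and $w=\pi(h)-\eps(h)$ is integral over $A$. Write $w=c/u$, where $c\in\bigoplus_\lambda\fc^{(\lambda)}$ and the constant term of $u\in C$ is a unit. For each $\lambda$ and $M$, projection gives an $A$-algebra homomorphism from $C$ to the polynomial ring $\Sym(V_M)$. It sends $w$ to a rational function that is regular and zero at the origin, and algebraic over $\kappa(\fp_M)$. Such a function is zero. Hence all components of $c$ vanish, so $w=0$ and $h\in R$.
\end{proof}

\subsection*{Comparing syzygies over $R$ and over $D$}

\begin{lemma}[ascent of exactness]\label{lem:ascent}
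Let $n\geq2$, and let $G\colon G_n\to\cdots\to G_0$ be a complex of finite free $R$-modules that is exact in degrees $1,\dots,n-1$. Then $G\otimes_RD$ is exact in the same degrees, and $X=H_0(G\otimes_RD)$ satisfies
\[
\Tor^D_i(X,\fc)=0\qquad\text{for }2\leq i\leq n .
\]
\end{lemma}

\begin{proof}
For some $l$ we have $G=G'\otimes_{R_l}R$, with $G'$ a complex of finite free $R_l$-modules. We exhibit some direct summands of the $R_l$-module $R$.

Grade $T=D_l[\by^{(\lambda)}:\lambda>l]$ by the weights of the variables, with $T_0=D_l$. The ring $D$ is obtained from $T$ by inverting the elements whose component in $T_0$ is a unit. So elements of $D$ have power series expansions, and these define a $D_l$-algebra homomorphism $D\to\prod_eT_e$.

Pick $y\in\by^{(l+1)}$ and $y'\in\by^{(l+2)}$. Then $D_l\,yy'\subseteq\fa\subseteq R$. Taking the coefficient of $yy'$ shows that $D_l\cong D_l\,yy'$ is a direct summand of $R$.

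Next, let $P$ be the ideal of $D_l[\by^{(l+1)}]$ generated by $\by^{(l+1)}$. It is a graded free $D_l$-module. Since $\fc^{(\lambda)}\fc^{(l+1)}=0$ for $\lambda\leq l$, the ring $D_l$ acts on $\fc^{(l+1)}$ through $\eps$. Thus $\pi$ restricts to an exact sequence of graded $D_l$-modules
\begin{equation}\label{eq:W}
0\to W\to P\to\fc\to0 .
\end{equation}
For $e\geq1$, let $\rho_e\colon D\to P_e$ be the $D_l$-linear map that sets $\by^{(\lambda)}=0$ for $\lambda>l+1$ and then takes the component of weight $e$. The rule
\[
h\longmapsto(\eps(h),\pi\rho_1(h),\pi\rho_2(h),\dots)
\]
is an $A$-algebra homomorphism from $D$ to the completion $A\times\prod_e\fc_e$ of the graded ring $A\oplus\fc^{(l+1)}$. On polynomials it factors through $C$, so it kills $\fa$. It therefore maps $R=A+\fa$ into $A$, which means that $\rho_e(R)\subseteq W_e$. Since $W_e\subseteq\fa\subseteq R$ and $\rho_e$ is the identity on $W_e$, each $W_e$ is a direct summand of $R$.

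It follows that $G'\otimes_{R_l}D_l$ and $G'\otimes_{R_l}W$ are exact in degrees $1,\dots,n-1$. The first of these complexes is then the beginning of a free resolution of $X'=H_0(G'\otimes_{R_l}D_l)$. The second shows that $\Tor_i^{D_l}(X',W)=0$ for $1\leq i\leq n-1$. By \eqref{eq:W}, we get $\Tor^{D_l}_i(X',\fc)=0$ for $2\leq i\leq n$. Both assertions now follow by flat base change from $D_l$ to $D$.
\end{proof}

\begin{lemma}[descent of finite generation]\label{lem:descent}
Let $d\colon R^b\to R^a$ be a homomorphism and $X=\Coker(d\otimes D)$.
\begin{enumerate}
\item If $\Tor_1^D(X,\fc)=0$, then $\pi$ maps $\Ker(d\otimes D)$ onto $\Ker(d\otimes\ol D)$.
\item If $\Tor_1^D(X,\fc)=\Tor_2^D(X,\fc)=0$, then $\Ker d$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ol d=d\otimes_RA$, so that $d\otimes\ol D=\ol d\otimes_A\ol D$. Put $Z=\Ker(d\otimes D)$ and $\ol Z=\Ker\ol d$. By coherence, these are finitely generated over $D$ and $A$ respectively. Let $\ol z_1,\dots,\ol z_p$ generate $\ol Z$.

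(1) For a $D$-module $M$, the vanishing of $\Tor_1^D(X,M)$ says that $Z\otimes_DM$ maps onto $\Ker(d\otimes M)$. Taking $M=A$, a summand of $\fc$, gives $\eps(Z)=\ol Z$. Taking $M=\fc$ then gives $\Ker(\ol d\otimes\fc)=\ol Z\fc$. Hence $\Ker(\ol d\otimes C)=\ol ZC$, and localizing yields
\[
\Ker(d\otimes\ol D)=\ol Z\,\ol D .
\]
This $\ol D$-module is finitely generated and contains the submodule $\pi(Z)$.

Let $\fn=\Ker(\eps\colon\ol D\to A)$. Given $\ol z\in\ol Z$, choose $z\in Z$ with $\eps(z)=\ol z$, and write $\pi(z)-\ol z=\sum t_i\ol z_i$ with $t_i\in\ol D$. Applying $\eps$ gives $\sum\eps(t_i)\ol z_i=0$. So
\[
\pi(z)-\ol z=\sum(t_i-\eps(t_i))\ol z_i\in\fn\ol Z .
\]
Thus $\ol Z\,\ol D=\pi(Z)+\fn\ol Z\,\ol D$, and Nakayama's lemma gives $\pi(Z)=\ol Z\,\ol D$.

(2) By (1) there are $z_i\in Z$ with $\pi(z_i)=\ol z_i$. Their coordinates lie in $\pi^{-1}(A)=R$, so $z_i\in\Ker d$. Since $\Tor_2^D(X,A)=0$, the map $Z\otimes_DA\to A^b$ is injective, with image $\ol Z$. By Nakayama's lemma, the $z_i$ generate $Z$ over $D$.

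Let $d'\colon R^p\to R^b$ have columns $z_1,\dots,z_p$. The module $\Coker(d'\otimes D)=D^b/Z$ is a first syzygy of $X$, so part (1) applies to $d'$. We claim that $\Ker d=d'(R^p)$.

Let $z\in\Ker d$. Then $\pi(z)\in\ol Z$. After subtracting an $A$-linear combination of the $z_i$, we may assume that $\pi(z)=0$. Write $z=d'(w)$ with $w\in D^p$. Then $\pi(w)\in\Ker(d'\otimes\ol D)$, so $\pi(w)=\pi(w')$ for some $w'\in\Ker(d'\otimes D)$. Now $w-w'$ has coordinates in $\fa\subseteq R$, and $z=d'(w-w')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
(1) Embed $K$ in a finite free module $G_0$, and choose an $(n-1)$-presentation $G_n\to\cdots\to G_1\to K\to0$. This gives a complex $G$, with differentials $d_i$, to which Lemma \ref{lem:ascent} applies. Let $X=H_0(G\otimes_RD)$. As $G\otimes_RD$ is exact in degree $1$, the module $K_D=K\otimes_RD$ is a first syzygy of $X$. Hence
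\begin{equation}\label{eq:KD}
\Tor_i^D(K_D,\fc)=0\qquad\text{for }1\leq i\leq n-1 .
\end{equation}
In particular, $\Tor_1^D(K_D,A)=0$.

We claim that $\Tor_i^D(K_D,A)=0$ for all $i\geq1$. The module $K_D$ is extended from a finitely generated module $K'$ over $\Q[\bx',\by']_{(\bx',\by')}$, for finite sets $\bx'\subseteq\bx$ and $\by'\subseteq\bigcup_\lambda\by^{(\lambda)}$. With $A'=\Q[\bx']_{(\bx')}$, flat base change gives
\[
\Tor_i^D(K_D,A)\cong H_i(\by';K')\otimes_{A'}A ,
\]
where $H_i$ denotes Koszul homology. By faithful flatness, $H_1(\by';K')=0$. For a finitely generated module over a noetherian local ring, and a sequence in the maximal ideal, vanishing of $H_1$ forces all higher Koszul homology to vanish \cite[Theorem 16.5]{Matsumura}. The claim follows.

Consequently, a finite free resolution of $K_D$ becomes a finite free resolution of $\ol K=K_D\otimes_DA$ after tensoring with $A$. Comparing Euler characteristics gives $\rank\ol K=\rank K_D=\rank K$. We also get
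\[
\Tor_i^A(\ol K,\fc)\cong\Tor_i^D(K_D,\fc)\qquad\text{for all }i.
\]
So $\tau(\ol K)\geq n$, by \eqref{eq:tau} and \eqref{eq:KD}.

Suppose that $\tau(\ol K)>n$. Then $\Tor_i^D(X,\fc)=0$ for $i=n$ and $i=n+1$. Since $\Coker(d_n\otimes D)$ is an $(n-1)$-th syzygy of $X$, Lemma \ref{lem:descent}(2) shows that $\Ker d_n$ is finitely generated. Hence $K$ is of type $\FP_n$.

(2) Let $N=A^m/L$. Then $\Tor_i^A(N,\fc)$ is zero for $2\leq i\leq n$ and nonzero for $i=n+1$. The module $\Tor_i^A(N,\ol D)$ is a localization of $\Tor_i^A(N,C)$, so it also vanishes for $2\leq i\leq n$. Consider the exact sequence of $A$-modules
\[
0\to R\to D\to\ol D/A\to0 .
\]
Here $D$ is flat and $\ol D/A$ is a direct summand of $\ol D$. It follows that $\Tor_i^A(N,R)=0$ for $1\leq i\leq n-1$. Tensoring a finite free resolution of $N$ with $R$, we see that $N\otimes_AR$ is of type $\FP_n$.

If $N\otimes_AR$ were of type $\FP_{n+1}$, Lemma \ref{lem:ascent} would give
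\[
0=\Tor_{n+1}^D(N\otimes_AD,\fc)\cong\Tor_{n+1}^A(N,\fc),
\]
which is false. As $N\otimes_AR$ has $m$ generators, $\mu_n(R)\leq m$.
\end{proof}

\section{Test families over regular local rings}\label{sec:tests}

Fix a field $k$ of characteristic zero and integers $n\geq2$ and $b\geq m\geq1$. Put
\[
g=b(n+1)+1,\qquad S=k[x_1,\dots,x_{g+2}]_{(x_1,\dots,x_{g+2})},
\]
and let $\fm$ now be the maximal ideal of $S$. We construct a family $\M$ such that $\tau_\M$ takes the value $n$ in rank $m$ and in no smaller rank, and takes the values $2,\dots,n-1$ only in ranks at least $b$.

\subsection*{A surface with $m$ branches}

Let $B=k[u,v]$, $f=(u-1)(u-2)\cdots(u-m)$ and $J=(f,v)B$. Define
\[
\varphi\colon k[x_1,\dots,x_{g+2}]\longrightarrow B
\]
by sending the first $2m$ variables to the elements $u^if$ and $u^iv$, for $0\leq i<m$, and the remaining variables to $0$. Let $N=B\otimes_{k[x_1,\dots,x_{g+2}]}S$, and let $\fq=(\Ker\varphi)S$ be its annihilator. Geometrically, $V(\fq)$ is a plane with $m$ points glued together.

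\begin{lemma}\label{lem:branches}
The ideal $\fq$ is prime of height $g$. The module $N$ is nonzero, has depth $2$, and is generated by $m$ elements. Every nonzero finitely generated $S$-module of depth at least $2$ with support in $V(\fq)$ needs at least $m$ generators.
\end{lemma}

\begin{proof}
The ring $B$ is free over $k[f,v]$ with basis $1,u,\dots,u^{m-1}$. So $J$ is generated over $k[f,v]$ by the elements $u^if$ and $u^iv$. Therefore $\varphi$ has image $k+J$, it maps the ideal of the variables onto $J$, and $B$ is generated by $m$ elements over the image. Thus $\fq$ is prime and $\dim S/\fq=2$. The sequence $f,v$ is regular on $N\neq0$, so $N$ has depth $2$.

The completion of $N$ is $\widehat N=\prod_{i=1}^mB_i$, where $B_i=k[[u-i,v]]$. The maximal ideal $\widehat\fm$ of $\widehat S$ maps onto $J\widehat N=\prod_i\fn_i$, where $\fn_i$ is the maximal ideal of $B_i$. Let $\fq_i$ be the kernel of the surjection $\widehat S\to B_i$. For $j\neq i$, the ideal $\fq_j$ maps onto $\fn_i$, so $\fq_i+\fq_j=\widehat\fm$. Hence the support of $\widehat N$ meets the punctured spectrum $U$ of $\widehat S$ in the disjoint union of the $m$ nonempty closed sets $V(\fq_i)\cap U$.

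Now let $N'$ be a module as in the statement. Its dimension is at least $2$, so its support is all of $V(\fq)$. Hence $\widehat{N'}$ and $\widehat N$ have the same support, and the sheaf defined by $\widehat{N'}$ on $U$ is a direct sum of $m$ nonzero coherent sheaves. Each of them has nonzero global sections, since $U$ is quasi-affine. As $\widehat{N'}$ has depth at least $2$, it equals its module of sections over $U$. So it is a direct sum of $m$ nonzero modules, and it needs at least $m$ generators.
\end{proof}

\subsection*{The test modules}

Let $E$ be the injective envelope of the residue field $k$ of $S$. Define $\M(n,m,b)$ to be the set of the following $S$-modules:
\begin{itemize}
\item the fields $\kappa(\fp)$, for all primes $\fp\not\supseteq\fq$;
\item the module $\Omega^{g-1}k$;
\item the modules $\Omega^aE$, for $1\leq a\leq g-1-n$.
\end{itemize}
Note that $g-1-n\geq1$. The modules of the last two kinds are torsion-free, and the fraction field $\kappa(0)$ is one of the first kind.

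We shall need the following criterion, whose proof is postponed to the appendix. A complex of finite free $S$-modules is \emph{minimal} if its differential vanishes modulo $\fm$.

\begin{lemma}[splitting criterion]\label{lem:split}
Let $H$ be a minimal complex of finite free $S$-modules, concentrated in $\ell+1$ consecutive degrees. Suppose that, for every prime $\fp\not\supseteq\fq$, the complex $H_\fp$ is quasi-isomorphic to $S_\fp^r$ placed in degree $0$. If $(r+1)\ell<g$, then $H$ is isomorphic to $S^r$ placed in degree $0$.
\end{lemma}

\begin{proposition}[values of $\tau$]\label{prop:tests}
Let $\tau=\tau_{\M(n,m,b)}$, and let $L$ be a finitely generated $S$-module.
\begin{enumerate}
\item Either $\tau(L)\leq n$ or $\tau(L)=\infty$.
\item If $L$ is the kernel of a surjection $S^m\to N$, then $\tau(L)=n$.
\item Suppose that $\tau(L)\geq2$ and $\rank L<b$. Then either $L$ is free, or $\tau(L)=n$ and $\rank L\geq m$.
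\end{enumerate}
\end{proposition}

\begin{proof}
For $i\geq1$ we have
\begin{gather*}
\Tor_i^S(L,\Omega^{g-1}k)\cong\Tor^S_{i+g-1}(L,k),\\
\Tor_i^S(L,\Omega^aE)\cong\Hom_S(\Ext_S^{i+a}(L,S),E).
\end{gather*}
Moreover, $\Tor_1^S(L,\kappa(\fp))=0$ if and only if $L_\fp$ is free. Let $s(L)$ be the least $j\geq2$ with $\Ext^j_S(L,S)\neq0$, or $\infty$ if there is none. Then $\tau(L)\geq2$ holds if and only if
\begin{equation}\label{eq:pass}
L_\fp\text{ is free for all }\fp\not\supseteq\fq,\qquad\pd L\leq g-1,\qquad s(L)>g-n .
\end{equation}
When \eqref{eq:pass} holds, the test modules of the first two kinds give no nonzero $\Tor_i$ with $i\geq1$. Therefore
\begin{equation}\label{eq:value}
\tau(L)=s(L)-(g-1-n).
\end{equation}

(1) If \eqref{eq:pass} holds, then $s(L)\leq g-1$ or $s(L)=\infty$. Now apply \eqref{eq:value}.

(2) More generally, let $L$ be the kernel of a surjection $S^r\to N'$, where $N'\neq0$ has support in $V(\fq)$ and depth at least $2$. Then $N'$ has grade at least $g$ and projective dimension at most $g$. So $\Ext_S^j(N',S)$ is nonzero exactly for $j=g$. Hence \eqref{eq:pass} holds with $s(L)=g-1$, and $\tau(L)=n$.

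(3) Let $r=\rank L$ and $P=\mathbf{R}\!\Hom_S(L,S)$. We use cohomological degrees. Consider the truncation triangle
\[
P'\to P\to P''\to P'[1],
\]
where $P'$ carries the cohomology of $P$ in degrees $0$ and $1$, and $P''$ carries the rest. By \eqref{eq:pass}, the cohomology of $P''$ lies in degrees at least $g-n+1$. Since $S$ has global dimension $g+2$, the cohomology of $P''\otimes^{\mathbf{L}}_Sk$ lies in degrees at least $-n-1$. The cohomology of $P\otimes_S^{\mathbf{L}}k$ lies in nonnegative degrees. It follows that the cohomology of $P'\otimes_S^{\mathbf{L}}k$ lies in degrees $-n,\dots,1$.

So the minimal free resolution $H$ of $P'$ is concentrated in these $n+2$ degrees. For $\fp\not\supseteq\fq$, the complex $H_\fp$ is quasi-isomorphic to $\Hom(L_\fp,S_\fp)\cong S_\fp^r$. Also
\[
(r+1)(n+1)\leq b(n+1)<g .
\]
Lemma \ref{lem:split} now shows that $L^*=H^0(P')$ is free of rank $r$.

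The module $L$ is torsion-free. Indeed, it is free at primes not containing $\fq$, and at a prime containing $\fq$ it has depth at least $g-(g-1)=1$. Hence there is an exact sequence
\[
0\to L\to L^{**}\cong S^r\to N'\to0,
\]
with $N'$ supported in $V(\fq)$. If $N'=0$, then $L$ is free. Otherwise $\pd N'\leq g$, so $N'$ has depth at least $2$. Then $r\geq m$ by Lemma \ref{lem:branches}, and $\tau(L)=n$ by the proof of (2).
\end{proof}

\section{$n$-coherent generators}\label{sec:main}

\begin{theorem}[characterization of the sequences $(\mu_n)$]\label{thm:main}
Let $(m_n)_{n\geq0}$ be a sequence in $\{1,2,\dots,\infty\}$. The following are equivalent:
\begin{itemize}
\item[(a)] Some Grothendieck category has a generating set $\mathcal{S}$ of objects of type $\FP_\infty$ with $\mu_n(\mathcal{S})=m_n$ for all $n$.
\item[(b)] Some ring $R$, not necessarily commutative, has $\mu_n(R)=m_n$ for all $n$.
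\item[(c)] Some integrally closed local domain $R\supseteq\Q$ has $\mu_n(R)=m_n$ for all $n$.
\item[(d)] We have $m_0,m_1\in\{1,\infty\}$, and $m_n=\infty$ implies $m_{n+1}=\infty$ for each $n\geq 0$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (c) $\Longrightarrow$ (b) $\Longrightarrow$ (a) are trivial.

Assume (a). Noetherian objects are closed under extensions, and so are coherent objects (see \cite[Proposition V.4.2]{Stenstrom} and \cite[Proposition 1.5]{Herzog}). Thus $m_0,m_1\in\{1,\infty\}$. By Theorem \ref{thm:BGP}, we have $m_n=\infty$ if and only if every object of type $\FP_n$ is of type $\FP_\infty$. This property passes from $n$ to $n+1$, which proves (d).

Now assume (d). If $m_0=\infty$, take $R=\Q$. If $m_0=1$ and $m_1=\infty$, take $R=\Q[\bx]_{(\bx)}$ with $\bx$ infinite. So let $m_0=m_1=1$, and put
\[
I=\{\,n\geq2:m_n<\infty\,\}.
\]
This is an initial segment of $\{2,3,\dots\}$. We shall take $R$ to be the domain given by Theorem \ref{thm:transfer}, for a suitable $A$ and $\M$. Part (1) of that theorem gives, for $j\geq2$,
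\begin{equation}\label{eq:lower}
\mu_j(R)\geq\inf\{\,\rank L: L\text{ a finitely presented $A$-module},\ \tau_\M(L)=j\,\}.
\end{equation}
Indeed, if $K\subseteq R^r$ is of type $\FP_{j-1}$ but not of type $\FP_j$, then $\ol K$ has rank at most $r$ and $\tau_\M(\ol K)=j$.

Suppose first that $I$ is empty. Let $A=\Q[x_1,x_2]_{(x_1,x_2)}$ and $\M=\{A,\kappa(0),A/\fm\}$. For finitely generated $L$, the value $\tau_\M(L)$ is $\infty$ if $L$ is free and $1$ otherwise. So $\mu_j(R)=\infty$ for $j\geq2$, by \eqref{eq:lower}. Applying Theorem \ref{thm:transfer}(2) to $\fm\subseteq A$ gives $\mu_1(R)=1$. Then $\mu_0(R)=1$, by (a) $\Longrightarrow$ (d).

Suppose now that $I$ is not empty. For $n\in I$, put $b_n=\max(m_2,\dots,m_n)$, and let $\bx_n$ be a set of $b_n(n+1)+3$ variables. Let $\bx$ be the disjoint union of these sets, and put
\[
A=\Q[\bx]_{(\bx)},\qquad\fp_n=\bx_nA,\qquad k_n=\Q(\bx\setminus\bx_n).
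\]
Then $S_n=A_{\fp_n}=k_n[\bx_n]_{(\bx_n)}$ is the ring of Section \ref{sec:tests} for the field $k_n$ and the integers $n,m_n,b_n$. Let $\M_n=\M(n,m_n,b_n)$ be the corresponding set of $S_n$-modules. The set
\[
\M=\{A\}\cup\bigcup_{n\in I}\M_n
\]
is a test family over $A$. For every $A$-module $L$,
\begin{equation}\label{eq:min}
\tau_\M(L)=\min_{n\in I}\tau_{\M_n}(L_{\fp_n}).
\end{equation}

\emph{Lower bounds.} Let $L$ be finitely presented, with $\tau_\M(L)=j$ and $2\leq j<\infty$. Choose $n\in I$ with $\tau_{\M_n}(L_{\fp_n})=j$. Then $L_{\fp_n}$ is not free. By Proposition \ref{prop:tests}(1) we have $j\leq n$, so $j\in I$. By Proposition \ref{prop:tests}(3), either $\rank L\geq b_n\geq m_j$, or $j=n$ and $\rank L\geq m_n$. In both cases $\rank L\geq m_j$. Hence \eqref{eq:lower} gives $\mu_j(R)\geq m_j$ for all $j\geq2$, including those $j$ with $m_j=\infty$.

\emph{Upper bounds.} Let $n\in I$. The homomorphism $\varphi$ of Section \ref{sec:tests} is defined over $\Q$, and it makes $\Q[u,v]$ into a $\Q[\bx_n]$-module with $m_n$ generators. Put
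\[
N_n=\Q[u,v]\otimes_{\Q[\bx_n]}A,
\]
and let $L$ be the kernel of a surjection $A^{m_n}\to N_n$. It is finitely generated, since $N_n$ is finitely presented.

The localization of $N_n$ at $\fp_n$ is the module $N$ of Section \ref{sec:tests}. So $\tau_{\M_n}(L_{\fp_n})=n$, by Proposition \ref{prop:tests}(2). For $n'\in I$ different from $n$, the module $N_n$ is killed by a nonzero element of $\Q[\bx_n]$, and such an element is a unit in $S_{n'}$. So $L_{\fp_{n'}}$ is free. By \eqref{eq:min} we get $\tau_\M(L)=n$, and Theorem \ref{thm:transfer}(2) gives $\mu_n(R)\leq m_n$.

We have shown that $\mu_n(R)=m_n$ for all $n\geq2$. Since $\mu_2(R)<\infty$, the implication (a) $\Longrightarrow$ (d) gives $\mu_0(R)=\mu_1(R)=1$.
\end{proof}

The first consequence is that the clause on direct sums in \cite[Theorem 4.7(d)]{BGP} can be neither removed nor restricted to a bounded number of summands.

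\begin{corollary}[$n$-coherent objects are not closed under direct sums]\label{cor:sums}
For each $m\geq1$ there is an integrally closed local domain $R$ such that, for every integer $n\geq2$:
\begin{enumerate}
\item $R^m$ is $n$-coherent, but $R^{m+1}$ is not.
\item $R\Mod$ has an $n$-coherent generator, but is not an $n$-coherent category.
\item The matrix ring $\mathrm{M}_r(R)$ is weakly $n$-coherent, for left ideals, if and only if $r\leq m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $(1,1,m+1,m+1,\dots)$. For (3), note that the Morita equivalence between $\mathrm{M}_r(R)$ and $R$ carries the module $\mathrm{M}_r(R)$ to $R^r$.
\end{proof}

\begin{corollary}[independence of the weak coherence conditions]
For every subset $\Sigma\subseteq\{2,3,\dots\}$ there is an integrally closed local domain that is weakly $n$-coherent if and only if $n\in\Sigma$.
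\end{corollary}

\begin{proof}
Take $m_n=2$ for $n\in\Sigma$, and $m_n=1$ otherwise.
\end{proof}

Using a single family from Section \ref{sec:tests}, we can say more about the modules of small rank.

\begin{corollary}[domains with few finitely presented ideals]\label{cor:principal}
Let $n\geq2$ and $m\geq2$. There is an integrally closed local domain $R$ that is $(n+1)$-coherent but not $n$-coherent, and over which every finitely presented torsion-free module of rank less than $m$ is free. In particular, every finitely presented ideal of $R$ is principal.
\end{corollary}

\begin{proof}
In Section \ref{sec:tests}, take $k=\Q$ and $b=m$. Apply Theorem \ref{thm:transfer} to $A=S$ and $\M=\{S\}\cup\M(n,m,m)$. By Proposition \ref{prop:tests}(1) and (2), we have $\mu_{n+1}(R)=\infty$ and $\mu_n(R)\leq m$.

Let $K$ be a finitely presented torsion-free $R$-module of rank $r<m$. Then $\ol K$ has rank $r$ and $\tau_\M(\ol K)\geq2$. So $\ol K$ is free, by Proposition \ref{prop:tests}(3). By Nakayama's lemma, $K$ is generated by $r$ elements. Having rank $r$, it is free.
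\end{proof}

\begin{remark}
A ring is \emph{$n$-hereditary} if all submodules of type $\FP_{n-1}$ of finitely generated projective modules are projective. Such a ring is $n$-coherent. Bravo and Parra \cite[Question 3.7]{BPa} asked whether it is enough to test ideals, and \cite{PPP} shows that it is not for $n=2,3$. Corollary \ref{cor:principal} gives a negative answer for every $n\geq2$, among domains.
\end{remark}

\section{Krull domains}\label{sec:krull}

We turn to a class of rings for which the generator $R$ alone decides $n$-coherence. The next lemma is the inductive step in Bourbaki's theorem \cite[Chapter VII, \S4.9]{Bourbaki}, which is stated there for noetherian integrally closed domains. We include a proof because our rings need not be noetherian.

\begin{lemma}\label{lem:bourbaki}
Let $R$ be a Krull domain, and let $K$ be a finitely generated torsion-free $R$-module of rank at least $2$. Then there is a nonzero $x\in K$ such that $K/Rx$ is torsion-free.
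\end{lemma}

\begin{proof}
In this proof $\fp$ ranges over the primes of height one, and $x(\fp)$ denotes the image of $x\in K$ in $K\otimes_R\kappa(\fp)$. Embed $K$ in a finite free module. A nonzero element of $R$ lies in only finitely many $\fp$. Looking at minors, we see that linearly independent elements of $K$ have linearly independent images for all but finitely many $\fp$.

It suffices to find $x\neq0$ with $x(\fp)\neq0$ for all $\fp$. For then $x$ is part of a basis of the free module $K_\fp$ over the discrete valuation ring $R_\fp$. So if $q$ lies in the fraction field and $qx\in K$, then $q\in\bigcap_\fp R_\fp=R$. This says that $K/Rx$ is torsion-free.

Choose $0\neq y\in K$, and let $\mathcal{P}_1$ be the finite set of those $\fp$ with $y(\fp)=0$. We may assume that it is not empty. For $\fp\in\mathcal{P}_1$, choose $z_\fp\in K$ with $z_\fp(\fp)\neq0$, and choose $c_\fp\in R\setminus\fp$ lying in all other members of $\mathcal{P}_1$. Then $z=\sum c_\fp z_\fp$ satisfies $z(\fp)\neq0$ for all $\fp\in\mathcal{P}_1$.

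If $y$ and $z$ are linearly dependent, add to $z$ an element $c'z'$, where $z'\in K$ is independent of $y$ and $0\neq c'\in\bigcap\mathcal{P}_1$. Thus we may assume that $y$ and $z$ are independent.

Let $\mathcal{P}_2$ be the finite set of those $\fp\notin\mathcal{P}_1$ for which $y(\fp)$ and $z(\fp)$ are dependent. By prime avoidance, some $c\in R$ lies in every member of $\mathcal{P}_2$ and in no member of $\mathcal{P}_1$. Put $x=y+cz$. On $\mathcal{P}_1$, the element $x(\fp)$ is a nonzero multiple of $z(\fp)\neq0$. On $\mathcal{P}_2$, it equals $y(\fp)\neq0$. At every other $\fp$, it is nonzero by independence.
\end{proof}

\begin{theorem}[characterizations of $n$-coherent Krull domains]\label{thm:krull}
Let $R$ be a Krull domain and $n\geq0$. The following are equivalent:
\begin{itemize}
\item[(a)] $R\Mod$ is an $n$-coherent category.
\item[(b)] The generator $R$ is $n$-coherent. That is, every ideal of type $\FP_{n-1}$ is of type $\FP_n$.
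\item[(c)] Every ideal of type $\FP_{n-1}$ is of type $\FP_\infty$.
\end{itemize}
In particular, $\mu_n(R)\in\{1,\infty\}$ for all $n$.
\end{theorem}

\begin{proof}
The implication (a) $\Longrightarrow$ (c) follows from Theorem \ref{thm:BGP} and (F1), and (c) $\Longrightarrow$ (b) is trivial.

Assume (b). The case $n=0$ is classical, so let $n\geq1$. We show by induction on the rank that every torsion-free module $K$ of type $\FP_{n-1}$ is of type $\FP_n$. If $K$ has rank at most one, it is isomorphic to an ideal, and (b) applies. Otherwise choose $x$ as in Lemma \ref{lem:bourbaki}. The module $K/Rx$ is torsion-free of smaller rank, and it is of type $\FP_{n-1}$ by (F2). By induction it is of type $\FP_n$, and so is $K$, again by (F2).

Thus every $R^m$ is $n$-coherent, and (a) follows from Theorem \ref{thm:BGP}.
\end{proof}

\begin{remark}
By Corollary \ref{cor:sums}, Theorem \ref{thm:krull} fails for integrally closed domains, for every $n\geq2$. We do not know whether it holds for completely integrally closed domains, or for GCD domains. Our examples have characteristic zero, which is used in the proof of Lemma \ref{lem:split}. We make no claim about the analogue of Theorem \ref{thm:main}(c) in positive characteristic.
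\end{remark}

\appendix

\section{Proof of the splitting criterion}

Here we prove Lemma \ref{lem:split}. The idea is the familiar one of taking exterior powers of a complex. Compare the splitting theorem for monads in \cite{KPR}.

The symmetric group $\mathfrak{S}_{r+1}$ acts on $H^{\otimes(r+1)}$ by chain maps, with the usual Koszul signs. Let $\Lambda$ be the image of the idempotent
\[
\frac{1}{(r+1)!}\sum_{\sigma\in\mathfrak{S}_{r+1}}\operatorname{sgn}(\sigma)\,\sigma .
\]
Then $\Lambda$ is a direct summand of $H^{\otimes(r+1)}$. So it is a minimal complex of finite free modules, of length at most $(r+1)\ell<g$.

For $\fp\not\supseteq\fq$ there is a homotopy equivalence $S_\fp^r\to H_\fp$. Its $(r+1)$-th tensor power is an $\mathfrak{S}_{r+1}$-equivariant quasi-isomorphism. So $\Lambda_\fp$ is quasi-isomorphic to $\bigwedge^{r+1}S_\fp^r=0$. Thus the cohomology of $\Lambda$ is supported in $V(\fq)$.

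Suppose that $\Lambda\neq0$. Being minimal and bounded, it is not exact. Let $\fp$ be a minimal prime of the support of its cohomology. Then $\Lambda_\fp$ has nonzero cohomology of finite length, and $S_\fp$ has depth at least $g$. But over a noetherian local ring, a bounded complex of finite free modules with nonzero cohomology of finite length has length at least the depth of the ring. This is a consequence of the acyclicity lemma \cite[Lemme I.1.8]{PS} and the Auslander--Buchsbaum formula. We have reached a contradiction, so $\Lambda=0$.

Let $V^{\mathrm{ev}}$ and $V^{\mathrm{odd}}$ be the even and odd parts of $H\otimes_Sk$. Then
\[
0=\Lambda\otimes_Sk\cong\bigoplus_{i=0}^{r+1}{\textstyle\bigwedge^{i}}V^{\mathrm{ev}}\otimes_k\Sym^{r+1-i}V^{\mathrm{odd}} .
\]
The summand with $i=0$ shows that $V^{\mathrm{odd}}=0$. So $H$ lives in even degrees, and its differential is zero. Localizing at the zero ideal shows that the terms of $H$ have rank $r$ in degree $0$ and rank $0$ elsewhere. This completes the proof. \qed

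\end{document}
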